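\documentclass{amsart}

\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\adj}{adj}

\newcommand{\ot}{\otimes}
\newcommand{\Ver}{\mathscr{V}\!er}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\inv}{\mathrm{inv}}

\title[The Drinfeld center of $\Ver_p$ via matrix coefficients]
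{The Drinfeld center of the Verlinde category via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gelaki and Ostrik which identifies the Drinfeld center $\Z(\Ver_p^+)$ with the category of modules over $\Sym(L_3)$, determines its simple and projective objects, and shows that its braiding is unipotent. The proof uses the fusion rules and one identity of $SL(2)$-characters in place of Lie theory in $\Ver_p$. We then recover, with little computation, the graded Cartan matrix, cohomology, bound quiver and wildness (for $p\ge 7$) of $\Z(\Ver_p^+)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to prove the main theorem of Gelaki and Ostrik \cite[Theorem 3.2]{GO} by elementary means. Let $\kk$ be an algebraically closed field of characteristic $p\ge 5$. The Verlinde category $\Ver_p$, which goes back to Gelfand and Kazhdan \cite{GK} and to Georgiev and Mathieu \cite{GM}, has simple objects $L_1=\one,L_2,\dots,L_{p-1}$. Those of odd index span a symmetric fusion category $\Ver_p^+$. The theorem says that the Drinfeld center $\Z(\Ver_p^+)$ is the category of modules over $\Sym(L_3)$, that its simple objects all come from $\Ver_p^+$, that the free modules are their projective covers and injective envelopes, and that the square of the braiding is unipotent.

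The center of any symmetric fusion category is the category of modules over the function algebra $H$ of its fundamental group (see e.g. \cite{BV,ES,LZ}). So the heart of the theorem is the isomorphism of algebras
\begin{equation}\label{heart}
H\cong\Sym(L_3).
\end{equation}
In \cite{GO} it is deduced from two results of Venkatesh. The first \cite[Theorem 4.9]{V1} identifies the fundamental group with a simple group scheme $SL(L_2)$, which is built from the enveloping algebra of a Lie algebra in $\Ver_p$. The second \cite[Proposition 7.20]{V2} is a PBW type decomposition of function algebras. Both rest on the theory of Harish-Chandra pairs in $\Ver_p$ developed in \cite{V2}. This is the only proof of \eqref{heart} that we know of; the description of the fundamental group in \cite{N} is also taken from \cite{V1}.

Our main point is Proposition \ref{key}, a direct proof of \eqref{heart}. The algebra $H$ is generated by the matrix coefficients of $W:=L_{p-2}$, and these consist of the character $\chi$ of $W$ and one copy of $L_3$. Since $\one\subset W\ot W$, the subalgebra generated by this copy contains $\chi^2$. By the fusion rules, $\chi$ is a polynomial in $\chi^2$. Hence $\Sym(L_3)$ maps onto $H$, and the two objects have the same length. No Lie algebras, PBW theorem or Harish-Chandra pairs are involved.

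In Theorem \ref{main} we deduce the theorem of Gelaki and Ostrik in full. Its proof depends only on \S\ref{sec:prelim}, and quotes only standard facts about tensor categories and tilting $SL(2)$-modules. The filtration arguments for its parts (2) and (4) are those of \cite{GO}, while the count of Frobenius--Perron dimensions used there for part (3) is not needed.

The rest of the note treats the other main results of \cite{GO} for general $p$. In Theorems \ref{cartan} and \ref{cohomology} we read off the graded Cartan matrix and the cohomology from one Koszul complex. This complex is due to Etingof \cite{E}, and \cite{GO} already uses it for the cohomology. In Theorem \ref{quiver} we obtain the relations of the bound quiver by applying three differential operators to a monomial. We do not revisit the detailed study of the case $p=5$ in \cite[\S4]{GO}.

\section{Preliminaries}\label{sec:prelim}

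All categories are linear over $\kk$, and $\Gr(\C)$ denotes the Grothendieck ring of $\C$. Our reference for tensor categories is \cite{EGNO}.

\subsection{The fundamental group}\label{sec:pi}
Let $\C$ be a symmetric fusion category. The function algebra of its fundamental group \cite{D} is, by definition, the following commutative Hopf algebra $H$ in $\C$. As an object, $H=\bigoplus_L L^*\ot L$, where $L$ runs over the simple objects. The maps ${\rm coev}_L\ot\id_L:L\to L\ot L^*\ot L$ extend by semisimplicity to a natural transformation
\[
\rho_Y:Y\to Y\ot H,\qquad y\mapsto y_0\ot y_1\qquad(Y\in\C).
\]
Here and below a formula in Sweedler notation stands for the morphism it spells out, with factors permuted by the symmetry of $\C$. The unit of $H$ is $\rho_{\one}$, the product is determined by
\begin{equation}\label{product}
\rho_{Y\ot Y'}(y\ot y')=y_0\ot y'_0\ot y_1y'_1,
\end{equation}
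and the coproduct and the counit $\varepsilon$ are those for which every $\rho_Y$ is a coaction. We denote the antipode by $\gamma$.

For $Y\in\C$, let $H_Y\subset H$ be the object of \emph{matrix coefficients} of $Y$; that is, the image of the map $Y^*\ot Y\to H$ adjoint to $\rho_Y$. By naturality, $H_Y$ is the sum of the $L^*\ot L$ over the simple summands $L$ of $Y$. For a subobject $U\subset H$, put $U^{\inv}:=\Hom(\one,U)$. This is a subspace of the ordinary commutative algebra $H^{\inv}$. The \emph{character} $\chi_Y\in H^{\inv}$ is the composite $\one\to Y^*\ot Y\to H$. It is additive in $Y$, and \eqref{product} gives
\begin{equation}\label{mult}
H_Y\cdot H_{Y'}=H_{Y\ot Y'},\qquad \chi_Y\chi_{Y'}=\chi_{Y\ot Y'}.
\end{equation}
In particular, $[Y]\mapsto\chi_Y$ is a ring homomorphism $\Gr(\C)\to H^{\inv}$.

Let $\Mod(H)$ be the tensor category of $H$-modules in $\C$, where $H$ acts on tensor products through the coproduct. The next statement is well known \cite{BV,ES,LZ}, and we include its proof.

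\begin{proposition}\label{center}
Equipping an $H$-module $X$ with the maps
\begin{equation}\label{sigma}
\sigma_Y:X\ot Y\to Y\ot X,\qquad x\ot y\mapsto y_0\ot y_1x,
\end{equation}
defines an isomorphism of tensor categories $E:\Mod(H)\to\Z(\C)$. Thus \eqref{sigma} defines a braiding on $\Mod(H)$ for which $E$ is braided.
\end{proposition}

\begin{proof}
By duality and semisimplicity,
\[
\Hom(H\ot X,X')=\bigoplus_L\Hom(X\ot L,L\ot X')=\Nat(X\ot-,-\ot X').
\]
So \eqref{sigma} is a bijection between all morphisms $H\ot X\to X$ and all natural families $\sigma$, and a morphism $X\to X'$ commutes with the former if and only if it commutes with the latter. The half-braiding axioms $\sigma_{\one}=\id$ and $\sigma_{Y\ot Y'}=(\id\ot\sigma_{Y'})(\sigma_Y\ot\id)$ read
\[
1x=x,\qquad y_0\ot y_0'\ot(y_1y_1')x=y_0\ot y_0'\ot y_1'(y_1x).
\]
Since $H$ is commutative, these are exactly the module axioms (take $Y,Y'$ simple and dualize). When they hold, $\sigma_Y$ has the inverse $y\ot x\mapsto\gamma(y_1)x\ot y_0$. Finally, the half-braiding of $E(X)\ot E(X')$ is $x\ot x'\ot y\mapsto y_0\ot y_1x\ot y_2x'$, which is that of $E(X\ot X')$.
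\end{proof}

\subsection{The Verlinde category $\Ver_p$}\label{sec:ver}
Tilting $SL(2)$-modules are closed under tensor products and direct summands, and are determined by their characters \cite[II.E]{J}. For $0\le\lambda\le p-1$, the indecomposable tilting module $T(\lambda)$ is the simple module of binary forms of degree $\lambda$. Semisimplification is a linear symmetric monoidal functor from tilting modules to $\Ver_p$, which sends this $T(\lambda)$ to $L_{\lambda+1}$, where $L_p:=0$ (see \cite{GM,O}). The simple objects $L_1,L_3,\dots,L_{p-2}$ of $\Ver_p^+$ are self-dual, and we use the following fusion rules \cite{O}:
\begin{gather}
L_3\ot L_i=L_{i-2}\oplus L_i\oplus L_{i+2}\qquad(3\le i\le p-2),\label{fus1}\\
L_{p-2}\ot L_{p-2}=\one\oplus L_3,\qquad L_{p-1}\ot L_{p-1}=\one.\label{fus2}
\end{gather}

Write $S^n:=S^n(L_3)$, with $S^n:=0$ for $n<0$. The following lemma is also known (see \cite{EOV} and \cite[\S2.4]{GO}).

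\begin{lemma}\label{sym}
We have $S^{p-3}\cong\one$ and $S^n=0$ for $n\ge p-2$. As an object, $\Sym(L_3)$ is isomorphic to $\bigoplus_{i=1,3,\dots,p-2}L_i\ot L_i$.
\end{lemma}

\begin{proof}
Let $0\le n\le p-1$. Then $S^nT(2)$ is the image of the symmetrizing idempotent on $T(2)^{\ot n}$, so it is tilting and its semisimplification is $S^n$. Let $e,h,f$ be a basis of $T(2)$ of weights $2,0,-2$. There is exactly one monomial of weight $2k$ and degree $n$ or $n-1$ for each exponent $0,1,\dots,n-|k|$ of $h$. Hence $S^nT(2)\oplus S^{n-1}T(2)$ has the character of $T(n)\ot T(n)$, and so
\[
S^n\oplus S^{n-1}\cong L_{n+1}\ot L_{n+1}\qquad(0\le n\le p-1).
\]
The case $n=p-1$ gives $S^{p-2}=0$, so all higher powers vanish too. The case $n=p-2$ then gives $S^{p-3}\cong\one$. For the last claim, sum over $n=0,2,\dots,p-3$.
\end{proof}

\subsection{The fundamental group of $\Ver_p^+$}
From now on $H$ is the Hopf algebra of \S\ref{sec:pi} for $\C=\Ver_p^+$, and $\m:=\ker(\varepsilon)$.

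\begin{proposition}\label{key}
There is an isomorphism of algebras $\Sym(L_3)\cong H$ which takes $\bigoplus_{n\ge1}S^n$ to $\m$. In particular, $\m^{p-2}=0$ and $\m^{p-3}\cong\one$.
\end{proposition}

\begin{proof}
Let $W:=L_{p-2}$ and $\chi:=\chi_W$. By \eqref{fus1} the ring $\Gr(\Ver_p^+)$ is generated by $[L_3]$, which equals $[W]^2-1$ by \eqref{fus2}. So the class of every simple object, including $W$ itself, is a polynomial in $[W]^2$. By \eqref{mult} this has two consequences:
\begin{enumerate}
\item[(a)] $\chi$ is a polynomial in $\chi^2$;
\item[(b)] $H_W$ generates the algebra $H$, since every simple object occurs in a tensor power of $W$.
\end{enumerate}

By \eqref{fus2} we have $H_W=W^*\ot W=\one\oplus U$, where the summand $\one$ is the image of $\chi$, and $U\cong L_3$. Note that $\varepsilon(U)=0$, because $\Hom(L_3,\one)=0$. Let $H'\subset H$ be the subalgebra generated by $U$.

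Since $\one\subset W\ot W$, the unit of $H$ lies in
\[
(H_W\cdot H_W)^{\inv}=\kk\chi^2+(\chi U)^{\inv}+(U\cdot U)^{\inv},
\]
where we used the exactness of $\Hom(\one,-)$. The middle term is zero, as $\chi U$ is a quotient of $L_3$. Thus
\begin{equation}\label{det}
1=\alpha\chi^2+z,\qquad\alpha\in\kk,\quad z\in(U\cdot U)^{\inv}.
\end{equation}
Since $\varepsilon(1)=1$ and $\varepsilon(z)=0$, we have $\alpha\ne0$. Hence $H'$ contains $\chi^2$. By (a) it contains $\chi$, so it contains $H_W$, and $H'=H$ by (b).

Therefore the algebra map $\Sym(L_3)\to H$ induced by $L_3\cong U$ is surjective. By Lemma \ref{sym} its source and target have the same finite length, so it is an isomorphism. It matches the augmentation ideals because $\varepsilon(U)=0$.
\end{proof}

\begin{remark}
Relation \eqref{det} is the counterpart of the identity $1=\frac14{\rm tr}(g)^2+\det(g_0)$, where $g\in SL(2)$ and $g_0$ is its traceless part. For $SL(2)$, this recovers the trace from $g_0$ only up to sign. In $\Ver_p^+$ the ambiguity is removed by (a); for instance, $\chi=\chi^2-1$ when $p=5$. \qed
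\end{remark}

\section{The Drinfeld center $\Z(\Ver_p^+)$}

We identify $\Sym(L_3)$ with $H$ by Proposition \ref{key}. As in \cite{GO}, its coproduct is the one coming from the fundamental group. The indices $i,j$ always run over $1,3,\dots,p-2$.

\subsection{The structure of $\Z(\Ver_p^+)$}
We view each $V\in\Ver_p^+$ as an $H$-module through $\varepsilon$. For such a module the half-braiding \eqref{sigma} is the symmetry, so this is the canonical embedding $\Ver_p^+\subset\Z(\Ver_p^+)$.

\begin{theorem}[{\cite[Theorem 3.2]{GO}}]\label{main}
Let $p\ge5$ and $H=\Sym(L_3)$.
\begin{enumerate}
\item
There is a braided tensor equivalence $E:\Mod(H)\to\Z(\Ver_p^+)$ which commutes with the forgetful functors to $\Ver_p^+$.
\item
The canonical embedding identifies $\Ver_p^+$ with the full subcategory of semisimple objects of $\Z(\Ver_p^+)$. In particular, the simple objects of the center are the $L_i$, and the center has the Chevalley property.
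\item
For $V\in\Ver_p^+$, the free module $H\ot V$ is the projective cover and the injective envelope of $V$. The indecomposable projectives are the $P_i:=H\ot L_i$. If $I$ is either adjoint of the forgetful functor $\Z(\Ver_p^+)\to\Ver_p^+$, then $I(V)\cong E(H\ot V)$.
\item
For all $X,Y\in\Z(\Ver_p^+)$, the endomorphism $\id-{\rm c}_{Y,X}{\rm c}_{X,Y}$ of $X\ot Y$ is nilpotent, where ${\rm c}$ is the braiding.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Propositions \ref{center} and \ref{key}.

(2) Since $\m$ is nilpotent, it annihilates every simple module. Conversely, the modules annihilated by $\m$ form the semisimple tensor subcategory $\Ver_p^+$.

(3) The functor $H\ot-$ is left adjoint to the exact forgetful functor, so $H\ot V$ is projective. By (2), its largest semisimple quotient is $(H/\m)\ot V=V$, so it is the projective cover of $V$. This also gives the list of indecomposable projectives.

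Projective objects in a tensor category are injective \cite[Proposition 6.1.3]{EGNO}. So $H$ is an indecomposable injective, and its socle must be the simple submodule $\m^{p-3}\cong\one$. The free module $H\ot V$ is the tensor product of $H$ and $V$ in $\Mod(H)$, and $L_i\ot V^*$ is semisimple, so
\[
\Hom_H(L_i,H\ot V)=\Hom_H(L_i\ot V^*,H)=\Hom(L_i\ot V^*,\one)=\Hom(L_i,V).
\]
Thus $H\ot V$ is injective with socle $V$; that is, it is the injective envelope of $V$. By adjunction, the right adjoint of the forgetful functor also sends $V$ to an injective with socle $V$, hence to $H\ot V$.

(4) By naturality, ${\rm c}_{Y,X}{\rm c}_{X,Y}$ preserves $\m^rX\ot\m^sY$. It induces the identity on the quotient $(\m^rX/\m^{r+1}X)\ot(\m^sY/\m^{s+1}Y)$, whose two factors lie in the symmetric category $\Ver_p^+$. So $\id-{\rm c}_{Y,X}{\rm c}_{X,Y}$ maps $\m^rX\ot\m^sY$ into $\m^{r+1}X\ot\m^sY+\m^rX\ot\m^{s+1}Y$. Since $\m^{p-2}=0$, its $(2p-5)$-th power is zero.
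\end{proof}

\subsection{The Koszul complex}
Write $\Lambda^r:=\Lambda^r(L_3)$. As for $T(2)$, we have $\Lambda^0\cong\Lambda^3\cong\one$ and $\Lambda^1\cong\Lambda^2\cong L_3$. Consider the Koszul complex of $H$-modules
\begin{equation}\label{koszul}
0\to H\ot\Lambda^3\xrightarrow{\partial}H\ot\Lambda^2\xrightarrow{\partial}H\ot\Lambda^1\xrightarrow{\partial}H\to0,
\end{equation}
graded so that $S^n\ot\Lambda^r$ has degree $n+r$. The next lemma is a special case of \cite[Proposition 5.1]{E}.

\begin{lemma}\label{exact}
The homology of \eqref{koszul} consists of $S^0\ot\Lambda^0=\one$ in degree $0$ and $S^{p-3}\ot\Lambda^3\cong\one$ in degree $p$.
\end{lemma}

\begin{proof}
For $1\le n\le p-1$, the degree $n$ part of \eqref{koszul} is the semisimplification of the degree $n$ part of the Koszul complex of $T(2)$. The latter is equivariantly contractible, since the de Rham differential $\delta$ satisfies $\partial\delta+\delta\partial=n\cdot\id$. By Lemma \ref{sym}, the only nonzero terms in the other degrees are the two listed.
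\end{proof}

\subsection{The graded Cartan matrix of $\Z(\Ver_p^+)$}
The graded Cartan matrix ${\rm C}(t)$ has entries ${\rm C}_{ij}(t):=\sum_n[S^n\ot L_i:L_j]\,t^n$, so that ${\rm C}_{ij}(1)=[P_i:L_j]$. Put
\[
{\rm A}_{ij}:=[L_3\ot L_i:L_j],\qquad{\rm D}(t):=(t+1+t^{-1})\,{\rm Id}-{\rm A},\qquad[k]_q:=\frac{q^k-q^{-k}}{q-q^{-1}}.
\]

\begin{theorem}[{\cite[Theorem 3.5]{GO}}]\label{cartan}
The matrix ${\rm C}(t)$ has the following properties.
\begin{enumerate}
\item
${\rm C}(t){\rm D}(t)=t^{-1}(1+t+\dots+t^{p-1})\,{\rm Id}$.
\item
${\rm C}(t)=t^{(p-3)/2}\adj{\rm D}(t)$ and $\det{\rm C}(t)=(1+t+\dots+t^{p-1})^{(p-3)/2}$.
\item
${\rm C}_{ij}(t)={\rm C}_{ji}(t)=t^{(p-3)/2}[j]_{\sqrt t}\,[(p-i)/2]_t$ for $j\le i$. In particular, we have ${\rm C}_{ij}(1)=j(p-i)/2$ for $j\le i$, and ${\rm C}(t)=t^{p-3}{\rm C}(t^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{exact}, the graded Euler characteristic of \eqref{koszul} is
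\[
\Bigl(\sum_n[S^n]t^n\Bigr)\bigl(1-t[L_3]+t^2[L_3]-t^3\bigr)=1-t^p.
\]
Divide by $t(1-t)$ and pass to multiplication matrices.

(2), (3) By \eqref{fus1}, ${\rm D}(t)$ is tridiagonal, with entries $-1$ next to the diagonal. Its first diagonal entry is $t+1+t^{-1}$, and the others are $t+t^{-1}$. Expanding along the last (respectively, first) row gives the recursion $u_{k+1}=(t+t^{-1})u_k-u_{k-1}$ for its leading (respectively, proper trailing) principal minors. Hence the principal minor on the indices $<j$ is $[j]_{\sqrt t}$, the one on the indices $>i$ is $[(p-i)/2]_t$, and $\det{\rm D}(t)=[p]_{\sqrt t}$. The scalar in (1) equals $t^{(p-3)/2}[p]_{\sqrt t}$, which gives (2). For $j\le i$, the $(i,j)$ and $(j,i)$ cofactors of ${\rm D}(t)$ are both the product of the two minors above, which gives (3).
\end{proof}

\subsection{The cohomology ring of $\Z(\Ver_p^+)$}
According to \cite{GO}, the cohomology was also computed independently by Davydov and Etingof.

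\begin{theorem}[{\cite[Theorem 3.8]{GO}}]\label{cohomology}
In $\Z(\Ver_p^+)$ we have the following.
\begin{enumerate}
\item
The minimal projective resolution $P^\bullet$ of $\one$ is $4$-periodic, with terms $P_1,P_3,P_3,P_1$.
\item
The dimension of $\Ext^n(L_i,L_j)$ is $\delta_{ij}$ if $n\equiv0,3\pmod4$, and ${\rm A}_{ij}$ if $n\equiv1,2\pmod4$.
\item
$\Ext^\bullet(\one,\one)\cong\kk[x,y]/\langle y^2\rangle$, with $\deg x=4$ and $\deg y=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{exact}, splicing copies of \eqref{koszul} along $H\xrightarrow{\varepsilon}\one\cong\m^{p-3}\ot\Lambda^3$ gives a projective resolution of $\one$. It is minimal since every differential lands in $\m P^\bullet$.

(2) For the same reason $P^\bullet\ot L_i$ is a minimal resolution of $L_i$. So $\Ext^n(L_i,L_j)=\Hom(\Lambda^r\ot L_i,L_j)$, where $0\le r\le3$ and $r\equiv n\pmod 4$.

(3) Let $x$ be the class of $\varepsilon:P^4\to\one$, and let $y$ span $\Ext^3(\one,\one)$. The identity maps $P^{n+4}\to P^n$ form a chain map lifting $x$, so multiplication by $x$ is an isomorphism from degree $n$ to degree $n+4$. Thus the elements $x^k$ and $yx^k$ form a basis. Finally, $y^2\in\Ext^6(\one,\one)=0$, and $xy=yx$ since $\Ext^\bullet(\one,\one)$ is graded commutative in any finite tensor category.
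\end{proof}

\subsection{The bound quiver of $\Z(\Ver_p^+)$}
Let $Q$ be the quiver with vertices $\lambda=0,2,\dots,p-3$, standing for $L_{\lambda+1}$, and arrows
\[
a:\lambda\to\lambda-2\ \ (\lambda\ge2),\qquad b:\lambda\to\lambda+2\ \ (\lambda\le p-5),\qquad d:\lambda\to\lambda\ \ (\lambda\ge2).
\]
Its adjacency matrix is ${\rm A}$. We compose paths from right to left. Let $\mathcal R\subset\kk Q$ be the ideal generated by the following combinations of paths starting at $\lambda$:
\begin{equation}\label{relations}
\begin{gathered}
da-ad\quad(\lambda\ge2),\qquad db-bd\quad(\lambda\le p-5),\\
(\lambda+1)d^2-\lambda^2ab+(\lambda+2)^2ba\quad(\lambda\ge2),
\end{gathered}
\end{equation}
where a monomial which is not a path of $Q$ is omitted.

\begin{theorem}[{\cite[Theorem 3.14]{GO}}]\label{quiver}
As an abelian category, $\Z(\Ver_p^+)$ is equivalent to the category of finite dimensional $\kk Q/\mathcal R$-modules.
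\end{theorem}

\begin{proof}
We begin with the same reduction as \cite{GO} (cf. \cite{MOV}). By Theorem \ref{main}, the center is the category of finite dimensional right modules over
\[
B:=\End_H\Bigl(\bigoplus_iP_i\Bigr)=\bigoplus_{i,j}\Hom(L_i,H\ot L_j).
\]
It suffices to show that $B\cong\kk Q/\mathcal R$. (The side is immaterial, since the anti-automorphism of $\kk Q$ exchanging $a$ and $b$ and fixing $d$ preserves $\mathcal R$.) By semisimplicity, composition identifies $\Hom(L_i,V\ot V'\ot L_j)$ with $\bigoplus_k\Hom(L_k,V'\ot L_j)\ot\Hom(L_i,V\ot L_k)$. Now $H$ is the tensor algebra of $L_3$ modulo the ideal generated by $\Lambda^2$. So any choice of bases in the spaces $\Hom(L_i,L_3\ot L_j)$ presents $B$ as the quotient of $\kk Q$ by the quadratic relations $\Hom(L_i,\Lambda^2\ot L_j)$. As $\Lambda^2\cong L_3$, there is one relation, up to scalar, with the endpoints of each arrow. The list \eqref{relations} also has one nonzero element for each arrow. So we need only choose the bases so that these elements vanish in $B$.

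For forms $q\in T(2)$ and $f\in T(\lambda)$ in variables $u,v$, consider the classical transvectants
\[
a_qf:=q_{uv}f_{uv}-\tfrac12(q_{uu}f_{vv}+q_{vv}f_{uu}),\qquad b_qf:=qf,\qquad d_qf:=q_vf_u-q_uf_v.
\]
They are bilinear and $SL(2)$-equivariant, so they define morphisms $T(\lambda)\to T(2)^*\ot T(\mu)$, where $T(2)^*\cong T(2)$. At $q=uv$ they become
\[
a=\partial_u\partial_v,\qquad b=uv,\qquad d=u\partial_u-v\partial_v.
\]
In particular, the morphism attached to each arrow $\lambda\to\mu$ of $Q$ is nonzero. Its target is tilting with weights $\le p-1$, hence semisimple. So the morphism is a split injection and remains nonzero in $\Ver_p$. These are our bases.

A quadratic expression in $a,b,d$ now gives a morphism $T(\lambda)\to S^2(T(2)^*)\ot T(\mu)$, namely the same expression in $a_q,b_q,d_q$, viewed as a quadratic function of $q$. The $SL(2)$-translates of the multiples of $uv$ are dense in $T(2)$, so it is enough to test its vanishing at $q=uv$. On the monomial $u^rv^s$, $r+s=\lambda$, we have
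\[
d=r-s,\qquad ba=rs,\qquad ab=(r+1)(s+1).
\]
The operators $a$ and $b$ preserve $r-s$, so they commute with $d$. Also $d^2=\lambda^2-4ba$ and $ab=ba+\lambda+1$, which gives the third relation. Finally, the omitted monomials vanish in $\Ver_p$: we have $d=0$ on $T(0)$, and for $\lambda=p-3$ the term $ab$ factors through $T(2)^*\ot T(p-1)$, which is sent to zero.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.12]{GO}}]
If $p\ge7$, then $\Z(\Ver_p^+)$ has wild representation type.
\end{corollary}

\begin{proof}
We argue as in \cite{GO}. The quotient of $\kk Q/\mathcal R$ by the square of its radical has quiver $Q$. An algebra with radical square zero is wild unless its separated quiver is a disjoint union of Dynkin and Euclidean diagrams (see \cite[X.2]{ARS} and \cite{DF,DR}). The separated quiver of $Q$ has an edge from $\lambda$ to $\mu'$ for each arrow $\lambda\to\mu$. It contains the $4$-cycle $2,2',4,4'$ together with the edge from $0$ to $2'$, so it is not such a union.
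\end{proof}

\end{document}
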